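# Exact speed limits and time-optimal gates for galvanically-coupled fluxonium qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galvanically-coupled heavy fluxonia offer a tunable *XX* interaction and strong transverse flux drives, but their qubit frequencies are small, unequal and fixed. Here, we determine how fast such a pair can execute two-qubit gates, using the effective two-qubit Hamiltonian and no rotating-wave approximation. For a coupling bounded by $A$, the interaction speed limit $\pi/4A$ for $\sqrt{i\mathrm{SWAP}}$ is the minimum gate time if and only if the smaller qubit frequency is at least $\sqrt{15}A$. The threshold is $\sqrt{63}A$ when no single-qubit corrections are allowed. For the device proposed by Weiss *et al.*, the optimum is 43.1 ns, compared with their 113 ns. Beyond the threshold we derive a second speed limit and show that it is exact for unequal frequencies and sufficiently strong coupling. We also give an explicit 27.9 ns pulse, within 1.1% of the optimum for its coupling strength, with a proven open-system fidelity $F>0.9999$ in this model for millisecond coherence times.

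## I. Introduction

Once coherent errors are under control, the infidelity of a superconducting gate is roughly proportional to its duration. Weiss *et al.* [1] proposed a tunable galvanic coupler for heavy fluxonia and a $\sqrt{i\mathrm{SWAP}}$ gate lasting 113 ns. Of this time, 85 ns is sinusoidal coupler modulation and the rest is single-qubit correction. A later experiment realized $\sqrt{i\mathrm{SWAP}}$ in 258 ns and the locally equivalent $\sqrt{b\mathrm{SWAP}}$ in 102 ns [2]. In other inductively coupled fluxonium circuits, a 20 ns CZ gate has been measured [3] and a $\sqrt{i\mathrm{SWAP}}$-like gate under 6 ns has been simulated [4]. None of these works determines the shortest gate that a given device allows.

When single-qubit operations are instantaneous, the answer is the interaction speed limit of Refs. [5–7]. Chen *et al.* [8] reached this limit with constant local fields for exchange coupling, and Yang *et al.* [9] did so for arbitrary coupling. Their fields are sufficient, but they are not shown to be necessary, and they diverge for gates near the identity. Finite local fields have been treated numerically [10, 11]. Exact results exist for other constraints, namely one fast and one slow qubit [12] and a bounded spectral width [13]. A fluxonium fits none of these solved cases. Flux drives rotate it quickly about one axis, which commutes with the coupling, and every other rotation relies on the small qubit frequency.

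Here, we include this restriction exactly. We find the necessary and sufficient condition for reaching the interaction speed limit, for all gates whose third Weyl coordinate vanishes. We then derive a speed limit set by the smaller qubit frequency, and pulses that attain it at strong coupling. Finally, we construct a nearly optimal gate at a realistic flux amplitude by applying identity pulses while the coupler is on.

Section II defines the model. Sections III and IV present the two speed limits, Sec. V gives the explicit gate, and Sec. VI discusses limitations. Longer proofs are in the appendices. All new numbers are evaluations of the formulas below; no simulation is involved.

## II. Flux-controlled heavy-fluxonium qubits

### A. Effective Hamiltonian

We use the low-energy Hamiltonian derived in Ref. [1], with $\hbar=1$:

$$
H(t)=-\sum_{\mu=a,b}\Big[\frac{\omega_\mu}{2}Z_\mu+\Omega_\mu(t)X_\mu\Big]+J(t)X_aX_b .\tag{1}
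$$

The frequencies $\omega_a\ge\omega_b>0$ are constant. The three external fluxes control $\Omega_a$, $\Omega_b$ and $J$. A pulse is *admissible* if $|J(t)|\le A$ and the $\Omega_\mu$ are bounded functions. We place no common bound on $\Omega_\mu$, so our lower bounds hold for every qubit-flux amplitude. The parameters of Ref. [1] are $\omega_a/2\pi=58.1$ MHz, $\omega_b/2\pi=35.5$ MHz and $A/2\pi=2.9$ MHz.

### B. Minimum gate time

Up to single-qubit gates and a phase, every two-qubit gate equals [14]

$$
U_{\mathbf c}=e^{-i(c_1XX+c_2YY+c_3ZZ)},\qquad \pi/4\ge c_1\ge c_2\ge|c_3| .
$$

The $\sqrt{i\mathrm{SWAP}}$ matrix of Ref. [1] is $U_{(\pi/8,\pi/8,0)}$. The face $c_3=0$ also contains CNOT, $i$SWAP and the B gate.

Let $T_{\min}(\mathbf c)$ be the infimum of the durations of admissible pulses that generate a gate of class $\mathbf c$ exactly. Let $T_{\rm lab}(\mathbf c)$ be the infimum for generating the matrix $U_{\mathbf c}$ itself in the laboratory frame, up to a global phase. The interaction speed limit [5–7] states that

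$$
T_{\rm lab}\ge T_{\min}\ge T_0\equiv(c_1+c_2+|c_3|)/A .\tag{2}
$$

### C. Lowering the qubit frequencies

Fast transverse modulation multiplies a tunnel splitting by a Bessel function [15]. Huang *et al.* [16] proposed bringing two fluxonia into resonance by flux modulation. We need an exact version of this effect, proved in Appendix A.

**Lemma 1.** *In Eq. (1), take piecewise-constant admissible controls and replace each $\omega_\mu$ by a piecewise-constant $w_\mu(t)\in[0,\omega_\mu]$. Let $U$ be the resulting propagator at time $T$. For every $\epsilon>0$, an admissible pulse of the original system generates $U$ exactly in time at most $T+\epsilon$.*

For $\Omega_a=\Omega_b=0$, the modified Hamiltonian splits into the blocks

$$
H_\pm=J\Sigma_x-\tfrac12(w_a\pm w_b)\Sigma_z .\tag{3}
$$

They act on the even states $|00\rangle,|11\rangle$ and the odd states $|01\rangle,|10\rangle$, respectively. Write the modulus of the off-diagonal element of each block propagator as $\sin\delta_\pm$, with $\delta_\pm\in[0,\pi/2]$. Single-qubit *Z* rotations adjust all phases, and conjugation by $X_a$ exchanges the blocks. The gate therefore has class $(c_1,c_2,0)$ when

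$$
\{\delta_+,\delta_-\}=\{c_1-c_2,\;c_1+c_2\}.\tag{4}
$$

## III. Reaching the interaction speed limit

Define $\Lambda=\sqrt{A^2+\omega_b^2}$.

**Result 1.**

*(a) Let $\mathbf c=(c_1,c_2,0)\neq0$, and let $x\in(0,\pi]$ solve*

$$
\frac{\sin x}{x}=\frac{\sin(c_1-c_2)}{c_1+c_2}.
$$

*Then $T_{\min}=T_0$ if and only if $\Lambda T_0\ge x$.*

*(b) Let $\mathbf c=(c,c,0)$ with $0<c<\pi/4$. Then $T_{\rm lab}=T_0$ if and only if $\Lambda T_0\ge2\pi$.*

Sufficiency follows from Lemma 1 and a constant-field pulse of the kind used in Ref. [9]. Set $J=A$ and $w_a=w_b=w$ for a time $T_0$, and let $y=\sqrt{A^2+w^2}\,T_0$. Equation (3) gives

$$
\delta_-=c_1+c_2,\qquad \sin\delta_+=(c_1+c_2)\,|\sin y|/y .
$$

As $w$ runs over $[0,\omega_b]$, $y$ covers $[c_1+c_2,\Lambda T_0]$. Also $x\ge c_1+c_2$, because $\sin(c_1-c_2)\le\sin(c_1+c_2)$. Choosing $y=x$ satisfies Eq. (4). Choosing $y=2\pi$ makes the even block the identity and yields $U_{(c,c,0)}$ itself.

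The new content is necessity, proved in Appendix B. Below these thresholds, no time dependence and no qubit-flux amplitude brings the gate time down to $T_0$. Examples are:

| Target | $T_0$ | $T_0$ is the optimum if and only if |
|---|---|---|
| CNOT class | $\pi/4A$ | always |
| $i$SWAP class | $\pi/2A$ | $\omega_b\ge\sqrt3\,A$ |
| $\sqrt{i\mathrm{SWAP}}$ class | $\pi/4A$ | $\omega_b\ge\sqrt{15}\,A$ |
| $\sqrt{i\mathrm{SWAP}}$ itself | $\pi/4A$ | $\omega_b\ge\sqrt{63}\,A$ |

The device of Ref. [1] has $\omega_b/A=12.2>\sqrt{63}$. Its minimum time for the complete $\sqrt{i\mathrm{SWAP}}$ gate is thus 43.1 ns, at the same peak coupling as the 113 ns protocol.

For general gates we obtain a sufficient condition. Appendix C proves it by adapting the construction of Refs. [8, 9]; Ref. [8] gives a field bound of the same type for exchange coupling.

**Result 2.** *For every class $\mathbf c$, $T_{\min}=T_0$ whenever $\omega_bT_0\ge2\pi$.*

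## IV. Speed limit set by the qubit frequency

### A. Lower bound and optimal pulse

At stronger coupling, the slower qubit becomes the bottleneck. To quantify this, consider the auxiliary rotation

$$
\dot\alpha=-g\beta,\qquad\dot\beta=g\alpha-\omega\gamma,\qquad\dot\gamma=\omega\beta,\tag{5}
$$

starting from $(1,0,0)$. Keep $g=2A$ until $\alpha=0$, then set $g=0$. In terms of $s=\int\beta\,dt$, this *reference trajectory* is

$$
\alpha_0=\max(1-2As,0),\qquad\gamma_0=\omega s,\qquad\beta_0=\sqrt{1-\alpha_0^2-\gamma_0^2}.
$$

For $0<c\le\pi/2$ and $2A\ge\omega\tan(c/2)$, it reaches $\gamma=\sin c$. Twice the time it takes is

$$
\mathcal T(\omega,c)=2\int_0^{(\sin c)/\omega}\frac{ds}{\beta_0(s)}=2t_1+t_0 .\tag{6}
$$

With $\kappa=\sqrt{4A^2+\omega^2}$, integration gives

$$
\begin{aligned}
&t_1=\frac1\kappa\arccos\Big(1-\frac{\kappa^2\sin c}{2A\omega}\Big),&&t_0=0, &&\text{if }2A\sin c\le\omega,\\
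&t_1=\frac1\kappa\arccos\Big(-\frac{\omega^2}{4A^2}\Big),&&t_0=\frac2\omega\Big(c-\arcsin\frac{\omega}{2A}\Big),&&\text{if }2A\sin c\ge\omega .
\end{aligned}\tag{7}
$$

The associated *bipolar pulse* has $J=+A$ for a time $t_1$, $J=0$ for $t_0$, and $J=-A$ for $t_1$.

**Result 3.**

*(a) Every class with $c_2>0$ and $2A\ge\omega_b\sin c_2$ obeys*

$$
T_{\min}\ge\mathcal T(\omega_b,c_2).\tag{8}
$$

*(b) Equality holds if $c_3=0$, $2A\ge\omega_b$ and $\arcsin(\omega_b/2A)\le c_2-c_1\omega_b/\omega_a$.*

*(c) For $\mathbf c=(c,c,0)$ and $A\ge\omega_b\tan c$, one has $T_{\min}\le\mathcal T(2\omega_b,2c)$.*

The proof is in Appendix D. The upper bounds in (b) and (c) come from bipolar pulses.

For the classes $(c,c,0)$, expanding Eq. (7) shows that (a) and (c) agree in two limits, for any $\omega_a\ge\omega_b$:

$$
T_{\min}=\frac{2c}{\omega_b}+\frac{\pi-2}{2A}+O(A^{-3})\qquad(A\to\infty),\tag{9}
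$$

$$
T_{\min}=2\sqrt{\frac{c}{A\omega_b}}\;[1+O(c)]\qquad(c\to0).\tag{10}
$$

Since $T_{\min}$ cannot increase with $A$, no coupler produces a $\sqrt{i\mathrm{SWAP}}$-class gate in less than one eighth of the longer Larmor period. Equation (10) gives the true cost of small exchange gates, for which the fields of Ref. [9] diverge. It scales as the square root of the gate angle.

### B. Intermediate coupling

A third pulse covers the region just beyond the threshold of Result 1(a). Take $\mathbf c=(c,c,0)$ and $\phi=\Lambda c/A\le\pi/2$. Set $w_a=w_b=\omega_b$ and apply two segments with $J=A$, each of length $c/A$, separated by a pause $t_p$. Then $\delta_-=2c$.

Let $E$ be the even-block propagator of one segment, so that $E_{00}=\cos\phi+i(\omega_b/\Lambda)\sin\phi$. The full even block has off-diagonal element $2E_{10}\,\mathrm{Re}(E_{00}e^{i\omega_bt_p})$. Choosing $t_p$ to cancel it gives

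$$
T_{\min}\le\frac{2c}{A}+\frac1{\omega_b}\operatorname{arccot}\Big(\frac{\omega_b}{\Lambda}\tan\phi\Big).\tag{11}
$$

The next table lists bounds on $\omega_bT_{\min}$ for $\sqrt{i\mathrm{SWAP}}$, rounded outward. The lower bounds use Eqs. (2) and (8). The upper bounds use Eq. (11) up to $A/\omega_b=0.4$ and Result 3(c) beyond.

| $A/\omega_b$ | $1/\sqrt{15}$ | 1/3 | 0.4 | 0.5 | 0.65 | 1 | 2 | 4 | $\infty$ |
|---|---|---|---|---|---|---|---|---|---|
| upper | 3.042 | 2.702 | 2.510 | 2.188 | 1.803 | 1.413 | 1.078 | 0.929 | 0.786 |
| lower | 3.041 | 2.356 | 2.113 | 1.886 | 1.659 | 1.366 | 1.072 | 0.928 | 0.785 |

Each upper entry is less than 4/3 of the lower entry in the next column. By monotonicity in $A$, our pulses are therefore within a factor 4/3 of optimal for all $A$, $\omega_a$ and $\omega_b$.

The fabricated device [2] has a smaller frequency of 48.4 MHz, and its modeled coupling range includes $|J|/2\pi\le35$ MHz. For these values, $5.19\ \text{ns}\le T_{\min}\le5.55\ \text{ns}$.

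## V. Entangling gate at finite flux amplitude

Lemma 1 does not limit the qubit-flux amplitude. We now give a finite-amplitude pulse that needs no single-qubit corrections and leaves qubit $b$ undriven.

### A. Pulse construction

For a positive integer $k$, set

$$
T=\frac{\pi\sqrt{64k^2-1}}{4\omega_b},\qquad A_0=\frac{\pi}{4T},\qquad H_0=A_0X_aX_b-\frac{\omega_b}2(Z_a+Z_b).\tag{12}
$$

The eigenvalues of $H_0$ are $\pm A_0$ in the odd block and $\pm8kA_0$ in the even block. Hence $e^{-iH_0T}=\sqrt{i\mathrm{SWAP}}$.

To emulate $H_0$, we slow qubit $a$ with identity pulses, which Ref. [1] introduced to synchronize single-qubit gates. Choose an even $N\ge8k$ and divide the gate into cells of length $\tau=T/N$. Assume

$$
\eta\equiv(\omega_a-\omega_b)\tau/\sqrt{12}<1 .
$$

At the center of each cell, apply a waveform of duration $\tau_I=(1-\omega_b/\omega_a)\tau$ whose single-qubit propagator is $\pm1$. Any such waveform is allowed if it is even or odd about its midpoint. The simplest is the constant

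$$
\Omega_a=\tfrac12\sqrt{(2\pi/\tau_I)^2-\omega_a^2}.\tag{13}
$$

Reverse its sign from cell to cell, so that the qubit drive averages to zero.

Let $L(t)$ be the propagator of the uncoupled qubit $a$ under this drive. Define $P(t)=L(t)e^{-i\omega_btZ/2}$ and the unit vector $\boldsymbol\xi$ by $\boldsymbol\xi\cdot\boldsymbol\sigma=P^\dagger XP$. Throughout the gate, hold the coupling at

$$
J=A_0/\overline{\xi_x},\tag{14}
$$

where the bar denotes the time average.

### B. Fidelity

We use the average gate fidelity $F$ and the noise model of Ref. [1]. Each qubit has jump operators $\sqrt{\Gamma_1}\,\sigma_-$ and $\sqrt{\Gamma_\phi}\,Z$.

**Result 4.** *This pulse satisfies $JT\le(\pi/4)/(1-\eta^2/2)$. Its fidelity with $\sqrt{i\mathrm{SWAP}}$ obeys*

$$
1-F\le\frac45\big[J\tau\eta\,(0.44+1.11\,JT\eta)\big]^2+\frac85\Big(\Gamma_\phi+\frac{\Gamma_1}{\sqrt2}\Big)T .\tag{15}
$$

Appendix E gives the proof. The time in excess of the speed limit falls as $N^{-2}$, and the coherent error falls as $N^{-4}$.

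The table evaluates Eq. (15) for the frequencies of Ref. [1] and its two sets of rates. These are $(\Gamma_\phi^{-1},\Gamma_1^{-1})=(4000,1000)\ \mu$s (optimistic) and $(80,300)\ \mu$s (conservative).

| Pulse | $T$ (ns) | Peak $J/2\pi$ (MHz) | $1-F$, closed | $1-F$, optimistic | $1-F$, conservative |
|---|---|---|---|---|---|
| $k=1$, $N=8$ | 27.9 | $\le4.52$ | $\le5.2\times10^{-5}$ | $\le9.5\times10^{-5}$ | $\le7.2\times10^{-4}$ |
| $k=2$, $N=16$ | 56.2 | $\le2.25$ | $\le1.4\times10^{-5}$ | $\le1.0\times10^{-4}$ | $\le1.4\times10^{-3}$ |
| Ref. [1] | 113 | 2.9 | $4\times10^{-4}$ | $6\times10^{-4}$ | $3\times10^{-3}$ |

Both new pulses have $\eta<0.145$, so they are within 1.1% of the limit (2) for their coupling strengths. The second halves the gate time of Ref. [1] with a weaker coupling.

In both cases Eq. (13) gives $\Omega_a/2\pi<370$ MHz. With the drive coefficient of Ref. [1], 561 MHz per radian of reduced flux, this is a flux amplitude of about $0.10\,\Phi_0$.

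The last row comes from a full-circuit simulation and includes higher levels, which our bounds do not. The durations and the decoherence contributions are directly comparable, but the closed-system errors are not.

## VI. Discussion and Conclusion

We have determined the minimum $\sqrt{i\mathrm{SWAP}}$ time of the Hamiltonian (1) exactly for $A\le\omega_b/\sqrt{15}$ and in the strong-coupling regime of Result 3(b). The first regime includes the operating point of Ref. [1]. For the same frequencies, the second begins at $A/2\pi\approx117$ MHz, beyond the range of the present coupler. Between these regimes we have the bounds of Sec. IV B and have not found the exact optimum.

The lower bounds use only the maximal rate at which each qubit can turn its coupling axis. They therefore apply to any Ising-coupled pair whose local fields transverse to that axis are bounded.

All statements concern the effective model. Leakage from pulse edges, flux dependence of the qubit frequencies, and $1/f$ flux noise away from the sweet spot are not included. Result 4 allows smooth identity pulses, and a full-circuit study of them is the natural next step.

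## Appendix A: Exact frequency tuning

We use a standard fact: if uniformly bounded Hamiltonians converge weakly as functions of time, their propagators converge uniformly.

Let $\mathcal R(T)\subset SU(4)$ be the set of gates generated by admissible pulses of duration at most $T$, and let $\overline{\mathcal R}(T)$ be its closure. On each segment, add $\frac12\zeta_\mu\nu\cos\nu t$ to $\Omega_\mu$. Here $\zeta_\mu$ satisfies the Bessel condition $J_0(\zeta_\mu)=w_\mu/\omega_\mu$, and the segment holds a whole number of periods.

In the frame of this added drive, $Z_\mu$ becomes $Z_\mu\cos(\zeta_\mu\sin\nu t)\pm Y_\mu\sin(\zeta_\mu\sin\nu t)$, and all other terms are unchanged. As $\nu\to\infty$, this converges weakly to $(w_\mu/\omega_\mu)Z_\mu$. Thus $U\in\overline{\mathcal R}(T)$.

The terms of Eq. (1) generate the Lie algebra $su(4)$. By Krener's theorem [17], $\mathcal R(\epsilon)$ then has an interior point $V$ for every $\epsilon>0$. Suppose $H(t)$ generates $V$ in time $t'$. The Hamiltonian $-X_aX_bH(t'-t)X_aX_b$ is admissible and generates $X_aX_bV^{-1}X_aX_b$. Since *X* rotations lie in $\overline{\mathcal R}(\epsilon)$, we obtain $V^{-1}U\in\overline{\mathcal R}(T+3\epsilon)$.

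Choose $W\in\mathcal R(T+3\epsilon)$ so close to $V^{-1}U$ that $UW^{-1}\in\mathcal R(\epsilon)$. Then $U\in\mathcal R(T+4\epsilon)$, which proves Lemma 1.

## Appendix B: Necessity of the thresholds

### 1. Limiting evolution

Factor the propagator as $U=(L_a\otimes L_b)V$, where the $L_\mu$ are the uncoupled propagators. Then $V$ is generated by

$$
H_I=J\,(\mathbf n_a\cdot\boldsymbol\sigma)\otimes(\mathbf n_b\cdot\boldsymbol\sigma),\qquad\mathbf n_\mu\cdot\boldsymbol\sigma=L_\mu^\dagger XL_\mu .
$$

The unit vectors $\mathbf n_\mu$ start at $\hat{\mathbf x}$. They move at speed $\omega_\mu$, whatever $\Omega_\mu$ is.

Suppose that exact pulses exist with durations tending to $T=T_0$. Along a subsequence, $J$ converges weakly, the $\mathbf n_\mu$ converge uniformly by the Arzelà–Ascoli theorem, and the final $L_\mu$ converge. The limit has $|J|\le A$ and $|\dot{\mathbf n}_\mu|\le\omega_\mu$, and it produces the target at time $T$. We work with this limit. Statements about $H_I(t)$ hold for almost every $t$.

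Define $\tilde U=(YY)U^{\mathsf T}(YY)$ and $m(U)=\tilde UU$ [14]. Gates in $SU(2)\otimes SU(2)$ obey $\tilde L=L^{-1}$. After a fixed rotation of each qubit's axes, we therefore have $m(V)=\pm U_{\mathbf c}^2$. In part (b), no rotation is needed.

Because $\tilde H_I=H_I$, the matrix $m(V)$ is generated by running $H_I$ forward and then in reverse time order. During this evolution, a state moves on the unit sphere of $\mathbb C^4=\mathbb R^8$ at speed at most $A$ for a time $2T$. Every eigenphase of $m(V)$, taken in $[-\pi,\pi]$, thus has modulus at most $2AT=2(c_1+c_2)$.

The matrix $-U_{\mathbf c}^2$ has the eigenphase $\pi-2(c_1-c_2)$, so the minus sign requires $c_1=\pi/4$. In that case $-U_{\mathbf c}^2=Y_aU_{\mathbf c}^2Y_a$, which is another rotation of axes. We may thus assume $m(V)=U_{\mathbf c}^2$.

### 2. The two coupling axes must move together

The states $\Psi^\pm=(|01\rangle\pm|10\rangle)/\sqrt2$ have eigenphases $\mp2AT$, so their paths are shortest geodesics. If $2AT<\pi$, these geodesics are unique and equal $e^{\mp iAt}\Psi^\pm$. Hence

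$$
H_I(t)\Psi^\pm=\pm A\Psi^\pm .\tag{B1}
$$

The remaining case is $i$SWAP, where $2AT=\pi$ and $m(V)=ZZ$. Every state $\psi$ in the odd subspace $\mathcal E$ then follows half a great circle at speed $A$. Its initial velocity fixes the circle, so

$$
V(t)\psi=e^{-iAtC}\psi,\qquad C=\pm(\mathbf n_a(0)\cdot\boldsymbol\sigma)\otimes(\mathbf n_b(0)\cdot\boldsymbol\sigma).
$$

Thus $H_I-AC$ annihilates $e^{-iAtC}\mathcal E$. Complex conjugation followed by $YY$ commutes with $H_I$ and $C$ and preserves $\mathcal E$. So $H_I-AC$ also annihilates $e^{iAtC}\mathcal E$, and therefore $\mathcal E+C\mathcal E$.

If $C\mathcal E\ne\mathcal E$, the traceless Hermitian matrix $H_I-AC$ has rank at most one and must vanish. This gives $m(V)=-1$, a contradiction. Hence $C$ commutes with $ZZ$. The option $C=\pm ZZ$ again forces $H_I=AC$, since $H_I$ is traceless with norm at most $A$. Both initial axes therefore lie in the $xy$ plane. A *Z* rotation of the axes, which preserves $m(V)$, makes $C=XX$. Equation (B1) thus holds here too.

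Now $\langle\Psi^-|H_I|\Psi^-\rangle=-J\,\mathbf n_a\cdot\mathbf n_b=-A$. This implies $|J|=A$ and $\mathbf n_b=\operatorname{sgn}(J)\,\mathbf n_a$, with a constant sign by continuity. Next, $\langle\Psi^+|H_I|\Psi^+\rangle=A(1-2n_{a,z}^2)=A$. Consequently

$$
\mathbf n_a=(\cos\varphi,\sin\varphi,0),\qquad|\dot\varphi|\le\omega_b .
$$

The propagator $W(t)=e^{i\varphi(t)(Z_a+Z_b)/2}\,V(t)\,e^{-i\varphi(0)(Z_a+Z_b)/2}$ is then generated by Eq. (3) with $J=A$ and $w_a=w_b=\dot\varphi$.

### 3. Curvature bound

Let $W_+$ be the even block. Define unit vectors by $\mathbf r\cdot\boldsymbol\Sigma=W_+^\dagger\Sigma_zW_+$ and $\mathbf e\cdot\boldsymbol\Sigma=W_+^\dagger\Sigma_yW_+$. They satisfy $\dot{\mathbf r}=2A\mathbf e$ and $|\dot{\mathbf e}|\le2\Lambda$.

We project onto the tangent at the middle of a time interval, as in Schur's comparison theorem [18]. For $\ell\le\pi/\Lambda$,

$$
|\mathbf r(t+\ell)-\mathbf r(t)|\ge2A\int_{-\ell/2}^{\ell/2}\cos(2\Lambda s)\,ds=\frac{2A}{\Lambda}\sin\Lambda\ell .\tag{B2}
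$$

*Part (a).* The trace of $m(W)$ on the even block is $2\cos2\delta_+$. It equals the corresponding trace of $U_{\mathbf c}^2$, so $\delta_+=c_1-c_2$. Also $|\mathbf r(T)-\mathbf r(0)|=2\sin\delta_+$. If $\Lambda T\le\pi$, Eq. (B2) gives

$$
\frac{\sin\Lambda T}{\Lambda T}\le\frac{\sin(c_1-c_2)}{c_1+c_2},
$$

which means $\Lambda T\ge x$. If $\Lambda T>\pi$, the claim is immediate.

*Part (b).* Here $\mathbf n_a=\mathbf n_b$ and $\varphi(0)=0$. The final local propagators therefore have the form $L_\mu=e^{i\vartheta_\mu X}e^{i\varphi(T)Z/2}$, and

$$
\pm U_{\mathbf c}=e^{i(\vartheta_aX_a+\vartheta_bX_b)}\,W(T).
$$

On the odd block, $W(T)$ already equals $U_{\mathbf c}$. The *X* rotations must then map $|01\rangle$ to $\pm|01\rangle$, so they equal $\pm1$. It follows that $W_+(T)=1$.

Thus $\mathbf r$ is a closed regular curve on the sphere whose moving frame lifts to a closed loop in $SU(2)$. A simple closed regular curve can be deformed through regular curves into a circle traversed once [19], whose frame lifts to $-1$. So $\mathbf r$ must intersect itself.

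The intersection splits the curve into two closed arcs. By Eq. (B2), applied to the periodic extension of $\mathbf r$, each lasts at least $\pi/\Lambda$. Hence $\Lambda T\ge2\pi$.

## Appendix C: Arbitrary two-qubit gates

Apply constant controls $J=A$, $w_a=w_b=u/T_0$ and $\Omega_a=\Omega_b=v/2T_0$ for a time $T_0$. By Lemma 1, it suffices to reach each class with $0\le u\le2\pi$.

Reversing $J$ maps $U$ to $(YY)U^*(YY)$ and reverses $c_3$, so we take $c_3\ge0$. The parameters below stay bounded. By compactness we may then assume $\pi/4>c_1>c_2>c_3>0$.

Put $\theta=2AT_0<3\pi/2$. The singlet is an eigenvector of $(YY)U$ with eigenvalue $-e^{i\theta/2}$. In the normalized triplet basis $e_{1,2}\propto|00\rangle\mp|11\rangle$, $e_3=\Psi^+$, we have $(YY)U=e^{-i\theta/2}Qe^{iM}$ with

$$
Q=\operatorname{diag}(1,-1,1),\qquad M=\begin{pmatrix}\theta&u&0\\u&0&v\\0&v&0\end{pmatrix}.
$$

The spectrum of $m(U)=[(YY)U]^2$ determines the class [14]. Comparing with $(YY)U_{\mathbf c}$, it is enough to arrange

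$$
\operatorname{spec}(Qe^{iM})=\{e^{2ic_1},\,-e^{2ic_2},\,e^{2ic_3}\}.\tag{C1}
$$

**Parameter domain.** As in Refs. [8, 9], we parametrize $M$ by its eigenvalues. Take the quadrilateral $0\le E_0\le\theta\le E_+\le E_0+2\pi$, and put $E_-=\theta-E_0-E_+$. Evaluating the characteristic polynomial at $0$ and $\theta$ shows that $M$ has these eigenvalues when

$$
\theta v^2=-E_+E_0E_-,\qquad\theta u^2=(E_+-\theta)(\theta-E_0)(E_++E_0).
$$

With $p=1-E_0/\theta$ and $h=\theta/2\pi$, we get $(u/2\pi)^2\le p(1-hp)[1+2h(1-p)]$. For $h\le\frac12$ this is at most $p(2-p)\le1$. For $h\ge\frac12$ it is at most $(1+2h)/4h\le1$. So $u\le2\pi$ on the whole domain.

**The boundary misses the target.** On three edges, $u=0$ or $v=0$. There $Qe^{iM}$ has the eigenvalue 1, which Eq. (C1) excludes.

On the fourth edge, $E_+=E_0+2\pi$. There

$$
e^{iM}=z_0\big[1+(e^{i(\theta-3E_0)}-1)\,qq^{\mathsf T}\big],\qquad z_0=e^{iE_0},
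$$

where $q$ is the unit eigenvector for $E_-<0$. The identity $QM+MQ=2\theta e_1e_1^{\mathsf T}$ gives $\rho\equiv q^{\mathsf T}Qq=\theta q_1^2/E_-\le0$.

A vector in $\operatorname{span}(e_1,e_3)$ orthogonal to $q$ is an eigenvector of $Qe^{iM}$ with eigenvalue $z_0$. By the trace and determinant, the other two eigenvalues satisfy

$$
z+z'=-\rho\,(z_0+zz'/z_0),\qquad zz'=-e^{i(\theta-E_0)}.\tag{C2}
$$

If Eq. (C1) held, the three possible choices of $z_0$ would make $\rho$ equal to one of

$$
\frac{\sin(c_2-c_3)}{\sin(2c_1-c_2-c_3)},\qquad\frac{\cos(c_1-c_3)}{\cos(c_1+c_3-2c_2)},\qquad\frac{\sin(c_1-c_2)}{\sin(c_1+c_2-2c_3)} .
$$

All three are positive, which is a contradiction.

**Winding number.** The spectrum has a unique representation $\{e^{i\theta_1},-e^{i\theta_2},e^{i\theta_3}\}$ with $\sum_j\theta_j=\theta$ and $\theta_3\le\theta_1\le\pi+\theta_2\le2\pi+\theta_3$. These are the usual continuous coordinates on conjugacy classes of $SU(3)$. They map the quadrilateral into a plane.

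The boundary misses the target as $\mathbf c$ is scaled toward zero. Its winding number around the target can therefore be computed at small $\theta$:

- The two edges with $u=0$ map to $(\theta,0,0)$.
- On the fourth edge, $\rho=O(\theta)$. Up to $O(\theta^2)$, Eq. (C2) gives $\theta_2=(\theta-E_0)/2$ and $\{\theta_1,\theta_3\}=\{E_0,\theta_2\}$. This traces the sides $\theta_1=\theta_2$ and $\theta_2=\theta_3$ of the triangle $\theta_1\ge\theta_2\ge\theta_3\ge0$.
- On the edge $v=0$, the eigenvalues are $1$ and $\pm e^{i(\theta/2\pm\chi)}$ with $|\sin\chi|\le\theta/2$. So $\theta_3=O(\theta^3)$, and the image follows the line containing the third side.

The boundary thus winds once around the target, and Eq. (C1) has a solution. This proves Result 2.

## Appendix D: The second speed limit

### 1. A comparison lemma

Time-optimal control of Eq. (5) was analyzed with the maximum principle by Boscain, Chambrion and Charlot [20]. We give a direct proof of the inequality that we need.

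**Lemma 2.** *Let $0<c<\pi/2$ and $2A\ge\omega\sin c$. Let $(\alpha,\beta,\gamma)$ be a Lipschitz unit vector with nonnegative entries, starting at $(1,0,0)$, with $|\dot\alpha|\le2A\beta$ and $|\dot\gamma|\le\omega\beta$. Then $\gamma(t)<\sin c$ for $t<\mathcal T(\omega,c)/2$.*

*Proof.* Suppose $\gamma(t_*)=\sin c$. Define

$$
s_1=\frac{\sin c}{\omega},\qquad\lambda=\frac1{s_1}\int_0^{t_*}\beta\,dt\ge1,\qquad s(t)=\frac1\lambda\int_0^t\beta\,dt' .
$$

Integrating forward from $0$ and backward from $t_*$ gives

$$
\alpha\ge1-2A\lambda s,\qquad\gamma\ge\omega s-(\lambda-1)\omega(s_1-s).
$$

Evaluate the reference trajectory at $s(t)$. The Cauchy–Schwarz inequality yields

$$
\beta\beta_0\le1-\alpha\alpha_0-\gamma\gamma_0\le\beta_0^2+(\lambda-1)B,\qquad B=2As\alpha_0+\omega^2s(s_1-s).
$$

By the hypotheses, $\beta_0^2-B=\min(2As,1)-\omega^2ss_1\ge0$. For $0<s\le s_1$, either $B$ or this difference is positive, so $\beta_0>0$. Hence $\dot s=\beta/\lambda\le\beta_0(s)$, and $t_*\ge\int_0^{s_1}ds/\beta_0=\mathcal T/2$. ∎

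### 2. Proof of Result 3(a)

We use the isomorphism $su(4)\cong so(6)$. Write $\mathbb R^6=\mathcal A\oplus\mathcal B$, with orthonormal bases $a_j$ and $b_j$ for $j=x,y,z$. Single-qubit gates rotate $\mathcal A$ and $\mathcal B$ separately. The Hamiltonian $\frac12\sigma_j\otimes\sigma_l$ rotates $a_j$ toward $b_l$ at unit rate.

If the rotation $R$ represents a gate of class $\mathbf c$, the principal angles between $\mathcal B$ and $R\mathcal B$ are therefore $2c_1$, $2c_2$ and $2|c_3|$. The same holds for $\mathcal A$ and $R\mathcal A$.

Let $\mathcal Q=\operatorname{span}(b_y,b_z)$. For a unit vector that starts in $\mathcal A$, let $\alpha,\beta,\gamma$ be the lengths of its components in $\mathcal A$, along $b_x$, and in $\mathcal Q$. Only the coupling changes $\alpha$, and only the $Z_b$ term changes $\gamma$. Thus $|\dot\alpha|\le2A\beta$ and $|\dot\gamma|\le\omega_b\beta$, both forward and backward in time.

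Suppose $T<\mathcal T(\omega_b,c_2)$. Split the evolution at its midpoint, $R=R_2R_1$. By Lemma 2, every unit vector of $R_1\mathcal A$ or $R_2^{-1}\mathcal A$ has a component shorter than $\sin c_2$ in $\mathcal Q$. Equivalently, every nonzero vector of $\mathcal Q$ makes an angle smaller than $c_2$ with both $R_1\mathcal B$ and $R_2^{-1}\mathcal B$.

Project $\mathcal Q$ into $R_1\mathcal B$. By the triangle inequality, we obtain a plane whose nonzero vectors all make an angle smaller than $2c_2$ with $R_2^{-1}\mathcal B$. However, the two largest principal angles supply a plane in $R_1\mathcal B$ on which this angle is at least $2c_2$. Two planes in a three-dimensional space share a line. This contradiction proves Eq. (8).

### 3. Proof of Result 3(b)

Use the bipolar pulse with $(\omega,c)=(\omega_b,c_2)$, which falls in the second case of Eq. (7). Keep $w_b=\omega_b$ and $\Omega_\mu=0$ throughout. Set $w_a=0$ while the coupler is on, and $w_a=2c_1/t_0$ during the pause. The hypothesis of (b) is precisely $w_a\le\omega_a$.

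Orient $b_y$ so that the $Z_b$ term advances $\phi$ in $b(\phi)=b_x\cos\phi+b_y\sin\phi$. Let $\phi_0=\arcsin(\omega_b/2A)$, and let $M_\pm$ be the rotations of the segments with $J=\pm A$. Both fix $a_y$, and Eq. (5) gives $M_+a_x=b(\phi_0)$. Conjugating with the reflections of $a_x$ and of $b_y$ gives, respectively,

$$
M_-a_x=-b(\phi_0),\qquad M_-^{-1}a_x=b(-\phi_0).
$$

We now follow the basis of $\mathcal A$:

- The vector $a_x$ has become $b(\phi_0+\omega_bt_0)$ at the end of the pause. Its final projection on $\mathcal A$ is $a_x\cos(2\phi_0+\omega_bt_0)=a_x\cos2c_2$.
- The vector $a_y$ has become $a_y\cos2c_1\pm a_x\sin2c_1$ at the end of the pause. Its final projection is $a_y\cos2c_1$.
- The vector $a_z$ is fixed.

The principal angles are $2c_1$, $2c_2$ and $0$, so the class is $(c_1,c_2,0)$. Lemma 1 completes the proof.

### 4. Proof of Result 3(c)

Use the bipolar pulse for $\mathcal T(2\omega_b,2c)$ with $w_a=w_b=\omega_b$. The odd block is the identity because $\int J\,dt=0$. The even block undergoes the pulse–idle–pulse sequence known from single-fluxonium control [21].

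If $W$ is the even-block propagator of the first half, the whole block is $\Sigma_zW^{\mathsf T}\Sigma_zW$. Its off-diagonal element has modulus $|r_x|$, where $\mathbf r$ is the Bloch vector of $W|00\rangle$. The vector $(r_z,-r_y,-r_x)$ obeys Eq. (5) with $g=2J$ and $\omega=2\omega_b$. It follows the reference trajectory, so $|r_x|=\sin2c$. Equation (4) and Lemma 1 give the claim.

## Appendix E: Error of the finite-amplitude gate

### 1. Motion of the coupling axis

Each cell has single-qubit propagator $\pm e^{i\omega_b\tau Z/2}$. The alternating signs then give $P(t+\tau)=\pm ZP(t)Z$, and $P(T)=1$ because $N$ is even. In the frame $P$, the Hamiltonian is exactly

$$
-\frac{\omega_b}2(Z_a+Z_b)+J\,(\boldsymbol\xi\cdot\boldsymbol\sigma_a)X_b .
$$

A shift by $\tau$ reverses $\xi_z$ and preserves $\xi_x$ and $\xi_y$. The single-qubit Hamiltonian is real. Hence $P(\tau-t)=\pm P(t)^*$ for an even waveform, and $P(\tau-t)=\pm ZP(t)^*Z$ for an odd one. In both cases $\xi_x$ is even and $\xi_y$ is odd about the cell center. So $\overline{\xi_y}=\overline{\xi_z}=0$. By Eq. (14), the Hamiltonian is $H_0+D(t)$ with

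$$
D=J\,[(\boldsymbol\xi-\overline{\boldsymbol\xi})\cdot\boldsymbol\sigma_a]\,X_b .
$$

The angle between $\boldsymbol\xi$ and $\hat{\mathbf x}$ equals the angle between $\mathbf n_a$ of Appendix B and the equatorial point of azimuth $\omega_bt$. During the initial idle, this angle is $(\omega_a-\omega_b)t$. The idle ends at $t_i=\omega_b\tau/2\omega_a$, with $\mathbf n_a$ at azimuth $\omega_b\tau/2$. For $t_i\le t\le\tau/2$, the angle is therefore at most

$$
\omega_a(t-t_i)+\omega_b(\tau/2-t)=(\omega_a-\omega_b)t .
$$

Its mean square is thus at most $\eta^2$. It follows that

$$
\overline{\xi_x}\ge1-\eta^2/2,\qquad\overline{|\boldsymbol\xi-\overline{\boldsymbol\xi}|^2}=1-\overline{\xi_x}^{\,2}\le\eta^2 .\tag{E1}
$$

The first inequality is the stated bound on $JT$.

### 2. Coherent error

Let $\|M\|_2^2=\operatorname{Tr}(M^\dagger M)/4$, and let $\|M\|$ be the operator norm. Define $K(t)=\int_0^te^{iH_0t'}D(t')e^{-iH_0t'}dt'$. Integrating the interaction-picture equation by parts gives

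$$
d\equiv\|U(T)-e^{-iH_0T}\|_2\le\|K(T)\|_2+\sup_t\|K(t)\|_2\int_0^T\|D\|\,dt .\tag{E2}
$$

Both norms of $D$ equal $J|\boldsymbol\xi-\overline{\boldsymbol\xi}|$. By Eq. (E1), the last integral is at most $JT\eta$.

Expand $D=\sum_{n\ne0}D^{(n)}e^{in\pi t/\tau}$. Work in the eigenbasis of $H_0$, with energy differences $\Delta_{jl}$. Since $D(t+\tau)=(ZZ)D(t)(ZZ)$, matrix elements between the two blocks contain only odd $n$. Elements within a block contain only even $n$. We have $K(t)=S(t)-S(0)$, where

$$
S_{jl}(t)=\sum_n\frac{D^{(n)}_{jl}\,e^{i(n\pi/\tau+\Delta_{jl})t}}{i(n\pi/\tau+\Delta_{jl})}.
$$

The Cauchy–Schwarz inequality and Parseval's identity give $|S_{jl}|^2\le(\tau f/2)^2\,\overline{|D_{jl}|^2}$. Here $f^2=\sum_n(n\pi/2+y)^{-2}$ runs over the allowed $n$, and $y=\Delta_{jl}\tau/2$. Using $N\ge8k$, there are two cases:

- Between the blocks, $|y|\le9\pi/64$ and $f=\sec y<1.11$. Also $|e^{i\Delta_{jl}T}-1|=2\sin(\pi/8)$.
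- Within a block, $|y|\le\pi/4$ and $f=(\csc^2y-y^{-2})^{1/2}<0.62$. Also $|e^{i\Delta_{jl}T}-1|\le\sqrt2$.

Since $K_{jl}(T)=(e^{i\Delta_{jl}T}-1)S_{jl}(0)$, summing over matrix elements yields

$$
\|K(T)\|_2\le0.44\,J\tau\eta,\qquad\|K(t)\|_2\le1.11\,J\tau\eta .
$$

For the target $U_{\rm T}$, the closed-system fidelity is $F=(4+|\operatorname{Tr}U_{\rm T}^\dagger U|^2)/20$. Because $\operatorname{Re}\operatorname{Tr}U_{\rm T}^\dagger U=4-2d^2$, we have $1-F\le4d^2/5$. With Eq. (E2), this is the first term of Eq. (15).

### 3. Decoherence

Let $\varrho(t)$ evolve under the master equation from a state $|\Phi\rangle$ that is maximally entangled with a reference system. Define

$$
|\Phi_t\rangle=U(t)U(T)^\dagger U_{\rm T}|\Phi\rangle,\qquad\mathcal F(t)=\langle\Phi_t|\varrho(t)|\Phi_t\rangle .
$$

The closed- and open-system fidelities equal $(4\mathcal F+1)/5$ at $t=0$ and $t=T$, respectively.

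The Hamiltonian terms cancel in $\dot{\mathcal F}$. For each jump operator $G$, the term $G\varrho G^\dagger$ contributes a nonnegative amount. Since $|\Phi_t\rangle$ is maximally entangled,

$$
\dot{\mathcal F}\ge-\sum_G\big\|G^\dagger G|\Phi_t\rangle\big\|=-\sum_G\|G^\dagger G\|_2=-2\Big(\Gamma_\phi+\frac{\Gamma_1}{\sqrt2}\Big).
$$

Integration gives the second term of Eq. (15).
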